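\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\bm{\mathbf{m}}
\def\bp{\mathbf{p}}
\def\one{\mathbf{1}}
\def\St{\mathfrak{S}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\ve{\varepsilon}
\def\dd{\mathrm{d}}
\def\Vol{\mathrm{Vol}}
\def\wh{\widehat}
\def\wt{\widetilde}

\title{The Hausdorff measure of geodesic stars in the Brownian sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

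\begin{document}
\maketitle

\begin{abstract}
By results of Le Gall and of Miller and Qian, the points of the Brownian sphere that emit $m$ disjoint geodesics form a set of dimension $5-m$ when $m\leq 4$. We determine the exact Hausdorff gauge of this set for two and three arms. It is $r^3\log\log(1/r)$ for $m=2$, and it is $r^2$, with no correction, for $m=3$. For $m=4$, we show that the set has $\sigma$-finite length, and positive measure in the gauge $r(\log(1/r))^{\chi}$ for every $\chi>1$.
\end{abstract}

\section{Introduction}

The Brownian sphere $(\bm,D)$, or Brownian map, is the random compact geodesic space that describes large uniform planar maps \cite{LG13,Mi13}. Its geodesics have a strong tendency to merge, and only exceptional points emit several geodesics that stay apart. Our aim is to measure these exceptional sets more finely than by their dimension.

For an integer $m\geq1$ and $\delta>0$, let $\St_m^\delta$ be the set of common starting points of $m$ geodesics of length $\delta$ that are otherwise pairwise disjoint. The elements of $\St_m:=\bigcup_{\delta>0}\St_m^\delta$ are the geodesic stars with $m$ arms. The main theorem of Le Gall \cite{LG22} states that $\dim\St_m=5-m$ a.s.\ for $m\in\{1,2,3,4\}$, the upper bound being due to Miller and Qian \cite{MQ}. We write $\cH^h$ for the Hausdorff measure with gauge $h$, and $\cH^d$ when $h(r)=r^d$.

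\begin{theorem}\label{main}
Set $h_2(r)=r^3\log\log(1/r)$ and $h_3(r)=r^2$. Almost surely, for $m\in\{2,3\}$, for every $\delta>0$ and every nonempty open set $O\subset\bm$,
$$\cH^{h_m}(\St_m^\delta)<\infty\qquad\hbox{and}\qquad\cH^{h_m}(\St_m\cap O)>0.$$
In particular, $0<\cH^{h_m}(\St_m^\delta)<\infty$ for all sufficiently small $\delta$.
\end{theorem}

For $m=1$ we have $\St_1=\bm$, and the exact gauge is $r^4\log\log(1/r)$ by another theorem of Le Gall \cite{LGvol}. So the iterated logarithm is present for one and two arms, and disappears for three. In particular $\cH^3(\St_2)=0$, whereas $\cH^2$ is a nontrivial $\sigma$-finite measure on $\St_3$. For four arms we do not obtain the exact gauge, but we sharpen both dimension bounds.

\begin{theorem}\label{four}
Let $\chi>1$ and $h(r)=r(\log(1/r))^\chi$. Almost surely, $\cH^1(\St_4^\delta)<\infty$ for every $\delta>0$, and $\cH^h(\St_4\cap O)>0$ for every nonempty open set $O\subset\bm$.
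\end{theorem}

\noindent{\bf Open problem.} {\it Find the exact Hausdorff gauge of $\St_4$.}

\medskip
Heuristically, a ball resembling a flat $n\times n$ grid should have probability $e^{-Cn^2}$ and carry $n$ times the usual quantity of stars with four arms. This suggests the gauge $r\sqrt{\log\log(1/r)}$. We have no proof of this, nor of the weaker statement $\cH^1(\St_4)=0$.

\smallskip
Geodesic stars were introduced by Miermont \cite{Mi13}. Their study rests on the description of geodesics to a typical point \cite{LG10} and on the confluence theorems of \cite{AKM,MQ}. Since \cite{LG22}, Mourichoux \cite{Hubs} has ruled out the special stars called geodesic hubs, and Bhatia, Gwynne and Harper \cite{BGH} have shown that stars with three arms have dimension at least $2$ in a large class of planar metrics. The latter authors use differences of distance functions, an idea that comes from the directed landscape \cite{Basu,Bates}. Their method already gives $\cH^2(\St_3)>0$, so the lower bound for $m=3$ in Theorem \ref{main} is essentially theirs; we include a short proof. To our knowledge, the other assertions of Theorems \ref{main} and \ref{four} are new.

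The proof has three main parts. The first one is the covering estimate
\begin{equation}\label{intro1}
\liminf_{\ve\to0}\ve^{5-m}N_\ve(\St_m^\delta)<\infty,
\end{equation}
where $N_\ve(A)$ is the largest number of points of $A$ at mutual distances greater than $2\ve$. It is known from \cite{LG22} that $m$ geodesics to a typical point stay disjoint down to distance $\ve$ with probability of order $\ve^{m-1}$. However, the arms of a star at distance $\ve$ from that point are only approximately geodesics to it, and we cannot afford any loss in passing from one notion to the other. We show that a discrepancy at scale $r$ forces a near tie between two routes, and that a near tie costs a power of $\ve/r$. This leads to a recursive inequality, which gives \eqref{intro1} and the upper bounds for $m=3$ and $m=4$.

The second part is the lower bound for $m=2$. We slice $\St_2$ into boundaries between two Voronoi cells. By the continuous version of Miermont's bijection \cite{Mi09}, due to Mourichoux \cite{Uni}, each boundary has a Lipschitz map onto the Brownian tree, whose exact gauge was found by Duquesne and Le Gall \cite{DLG}.

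The third part is the upper bound for $m=2$. As in the classical scheme of \cite{CT}, we cover most stars by balls that contain unusually many stars. To produce such a ball, we insert a ``comb'' with $k$ teeth along one arm. This has probability at least $e^{-Ck}$ and creates a quantity of stars proportional to $k$. The insertion argument is in the spirit of Kesten's pattern theorem \cite{Ke}.

Section \ref{sec-prel} collects known facts and studies Voronoi boundaries. Section \ref{sec-hull} deals with hulls and near ties. We prove \eqref{intro1} in Section \ref{sec-first}, and we construct and insert combs in Section \ref{sec-key}. The theorems are deduced in Section \ref{sec-proof}, and two geometric lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec-prel}

Results of \cite{LG22} are numbered as in its arXiv version. The letters $c,C$ denote positive constants that may change from line to line, and a dyadic number is an integer power of $2$. All $\sigma$-fields are completed. When a packing number appears under an integral sign, we only use the measurable upper bound for it given in the proof.

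\subsection{The Brownian sphere}

We argue under the Brownian snake excursion measure $\N_0$, see \cite[Section 2]{LG22}. By scaling, it is enough to prove our theorems $\N_0$-a.e. A snake trajectory $\omega$ has a duration $\sigma$ and codes a tree with labels $(\wh W_s)_{0\leq s\leq\sigma}$, whose minimum $W_*$ satisfies $\N_0(W_*<-r)=3/(2r^2)$. We view $[0,\sigma]$ as a circle, and $[s,t]$ is the arc going forward from $s$ to $t$. The sphere $\bm=\bm(\omega)$ is the quotient of this circle by the largest pseudo-metric $D$ that vanishes on pairs of times coding the same vertex and satisfies
\begin{equation}\label{Dzero}
D(s,t)\leq \wh W_s+\wh W_t-2\min_{[s,t]}\wh W.
\end{equation}
Let $\bp$ be the projection, $\Vol$ the image of Lebesgue measure, and $B_r(x)$ the closed ball. We set $x_0=\bp(0)$ and let $x_*$ be the point with minimal label. The {\it height} of $x$ is $|x|:=D(x_*,x)$, so that $|\bp(s)|=\wh W_s-W_*$. By \cite{LG07,LGP}, $\bm$ is homeomorphic to the two-dimensional sphere, and
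\begin{description}
\item[\rm(I)] if $\bp(s)=\bp(t)$, then either $s$ and $t$ code the same vertex, or the right side of \eqref{Dzero} vanishes for one of the arcs $[s,t]$ and $[t,s]$.
\end{description}
Given $(\bm,D,\Vol)$, the points $x_*$ and $x_0$ are independent and uniformly distributed \cite[Proposition 3]{LG22}. We call this the re-rooting property. With $\wt\N_0:=\sigma^{-1}\N_0$, it gives
\begin{equation}\label{reroot}
\wt\N_0\Big(\int\Vol(\dd x)\,F(\bm,x,x_0)\Big)=\N_0\big(F(\bm,x_*,x_0)\big).
\end{equation}

We also use the spinal decomposition \cite{LG99}. Under $\N_0(\dd\omega)\one_{[0,\sigma]}(s)\dd s$, the length of the ancestral line of $s$ is distributed according to Lebesgue measure, and the labels along this line form a Brownian motion. Given these labels, the subtrees on the two sides, with labels shifted to start from $0$, form independent Poisson measures with intensity $2\,\dd t\,\N_0$.

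Finally, let $\Xi$ be the least constant such that $|\wh W_s-\wh W_t|\leq\Xi\,(l/\sigma)^{1/5}$ for every arc $[s,t]$ of length $l$. By scaling and Kolmogorov's criterion, $\Xi=\sigma^{1/4}\Xi_1$, where $\Xi_1$ is independent of $\sigma$ and has moments of all orders. The density of $\sigma$ is proportional to $s^{-3/2}$, and therefore
\begin{equation}\label{holder}
\N_0(\Xi>t)=Ct^{-2},\qquad \N_0\big((\Xi^5/\sigma)^{7/4}\,\one_{\{\Xi>1\}}\big)<\infty.
\end{equation}

\subsection{Geodesics}\label{sec-geo}

A {\it ray} is a geodesic starting from $x_*$. The {\it simple geodesic} of a time $s$ is the ray whose point of height $t\leq|\bp(s)|$ is the image of the first time after $s$ with height $t$. The following properties hold $\N_0$-a.e.
\begin{description}
\item[\rm(G1)] \cite{LG10} Every ray is a simple geodesic. The cut locus of $x_*$, which is the set of endpoints of more than one ray, has dimension $2$ and zero volume, and contains no interior point of a ray.
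\item[\rm(G2)] \cite[Theorem 1.1]{MQ} Suppose that geodesics $\xi_n$ converge uniformly to $\xi$ on $[a,b]$, and let $a<a'<b'<b$. For large $n$, $\xi([a',b'])$ lies on $\xi_n$ and $\xi_n([a',b'])$ lies on $\xi$.
\item[\rm(G3)] \cite[Theorem 1.3]{MQ} Two interior points of a geodesic are joined by only one geodesic.
\item[\rm(G4)] \cite[Theorem 1.6]{MQ} Any two points are joined by at most nine geodesics.
\end{description}
For each rational $l>0$, choose a countable dense family of geodesics of length $l$, and let $\Delta$ be the set of all their midpoints. By (G2), the countable set $\Delta$ meets every nontrivial geodesic. For $w,w'\in\bm$, define
$$f_{w,w'}:=D(w,\cdot)-D(w',\cdot),\qquad \Sigma_{w,w'}:=\big\{y\in\bm: f_{w,w'}(y)\notin f_{w,w'}(\Delta\cup\{w,w'\})\big\}.$$
If geodesics from $y$ to $w$ and to $w'$ meet at a point $y'\neq y$, then $f_{w,w'}$ is constant on a geodesic from $y$ to $y'$. Hence
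\begin{equation}\label{sigma}
\hbox{if $y\in\Sigma_{w,w'}$, any geodesics from $y$ to $w$ and from $y$ to $w'$ meet only at $y$.}
\end{equation}

\subsection{Slices}

Cutting a sphere $\bm(\omega')$ along the geodesic between its distinguished points gives the {\it slice} of $\omega'$, with metric $\wt D$, see \cite[Section 4.1]{LG22}. It is bounded by two geodesics, its {\it sides}, which go from the root (the {\it top}) to the point with minimal label (the {\it bottom}) and meet only at their ends. The first side is coded by the times at which the label equals its past minimum, and the second side by the times at which it equals its future minimum.

Suppose that $\omega'$ codes a subtree of $\omega$, explored during an interval $[s,t]$ that does not contain the time of $x_*$. By (I), $P=\bp([s,t])$ is a copy of the slice of $\omega'$. Its sides are geodesics of $\bm$ and contain its topological boundary. Moreover,
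\begin{description}
\item[\rm(S)] if $y\in P$ is at distance more than $3\rho$ from the cut in $\bm(\omega')$, the ball of radius $\rho$ around $y$ is the same metric space in $\bm$, in the slice and in $\bm(\omega')$.
\end{description}
Indeed, each of these distances is an infimum over chains of steps of the form \eqref{Dzero}. A step whose arc is not a subinterval of $[s,t]$ is at least as long as the distance from its starting point to the cut, so short chains are the same in the three spaces. In particular, a path in $P$ that avoids the sides, except at its ends, has the same length in the three spaces (compare \cite[Lemma 11]{LG22}).

\begin{lemma}\label{zeroone}
Let $h$ be a gauge with $h(2r)\leq Ch(r)$. If $\N_0(\cH^h(\St_m)>0)>0$, then $\N_0$-a.e.\ we have $\cH^h(\St_m\cap O)>0$ for every nonempty open set $O$.
\end{lemma}

\begin{proof}
If $\cH^h(\St_m)>0$, then $\cH^h(\St_m\setminus B)>0$ for some ball $B$, and pairs of points near the center of $B$ have their geodesics inside $B$. By re-rooting, the set $\mathcal Z$ of trajectories whose stars off the cut have positive $\cH^h$-measure satisfies $\N_0(\mathcal Z)>0$. Since $\mathcal Z$ is scale invariant, $\N_0(\mathcal Z)=\infty$. By the spinal decomposition, for a.e.\ $s$, every neighborhood of $\bp(s)$ contains the slice of a subtree belonging to $\mathcal Z$. We conclude by (S).
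\end{proof}

\subsection{Voronoi boundaries}

For $A\subset\bm$, set $\cM(A):=\liminf_{\ve\to0}\ve^3N_\ve(A)$. This set function is superadditive on sets at positive mutual distances. Let $g=f_{x_0,x_*}$ and, for a ball $B$,
$$\cM_g(B):=\frac15\int\dd\tau\,\liminf_{\ve\to0}\ve^2N_\ve(B\cap\{g=\tau\}).$$
Levels of $g$ that differ by $5\ve$ are at distance more than $2\ve$. Averaging over arithmetic progressions of step $5\ve$ and using Fatou's lemma, we get
\begin{equation}\label{content}
\cM(B\setminus g^{-1}(E))\geq\cM_g(B)\quad\hbox{for every countable set }E\subset\R.
\end{equation}

\begin{lemma}\label{voronoi}
$\N_0$-a.e., $\cH^{h_2}(g^{-1}(I))>0$ for every set $I\subset(-|x_0|,|x_0|)$ of positive Lebesgue measure, and $\cM_g(B)>0$ for every ball $B$ on which $g$ is not constant.
\end{lemma}

\begin{proof}
We use the construction of Mourichoux (see \cite{Uni}, in particular Theorem 3.8) in the following form. Consider the unit-volume sphere biased by $D(x_*,x_0)$, together with a delay $\tau$ that is conditionally uniform on $(-|x_0|,|x_0|)$. This object can be built from a labelled unicycle, that is, a cycle with trees grafted on both sides, whose labels $\ell$ along the cycle form a Brownian bridge of random duration. The unicycle has two faces, and $D$ is the largest pseudo-metric on it that satisfies \eqref{Dzero} along the contour of each face. The points $x_*$ and $x_0$ carry the minimal labels $\ell_*$ and $\ell_0$ of the two faces, and $\tau=\ell_*-\ell_0$.

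The function $\ell$ is $1$-Lipschitz for $D$. We have $D(x_0,\cdot)=\ell-\ell_0$ on the face of $x_0$, and similarly for $x_*$. Thus $g\leq\tau$ on one face, $g\geq\tau$ on the other, and $g=\tau$ on the image $\Gamma$ of the cycle. A chain from one face to the other must visit the cycle, so the images of the faces are closed sets with intersection $\Gamma$.

The function $\ell(a)+\ell(b)-2\sup\min\ell$, where the supremum is over paths from $a$ to $b$ in the unicycle, is a pseudo-metric satisfying \eqref{Dzero}. It is therefore at most $D$ (this is the cactus bound of \cite{LG10}). On the cycle, it is the metric of the tree coded by the Vervaat transform $e$ of the bridge, which is a Brownian excursion. So $\Gamma$ has a $1$-Lipschitz map onto a Brownian tree, and \cite[Theorem 1.1]{DLG} gives $\cH^{h}(\Gamma)>0$ for $h(r)=r^2\log\log(1/r)$.

Next, an open ball on which $g-\tau$ takes both signs meets $\Gamma$, and thus contains the image of an arc of the cycle. In this arc, consider the successive times at which $e$ exceeds by $3\ve$ its minimum since the previous such time. They give points at mutual distances at least $3\ve$. By the law of large numbers for Brownian motion (applied along dyadic $\ve$) and local absolute continuity, the image of every arc has $\liminf\ve^2N_\ve>0$.

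By Fubini's theorem and scaling, $\N_0$-a.e., these two conclusions hold for the level set $\{g=\tau\}$ for a.e.\ $\tau\in(-|x_0|,|x_0|)$. This gives the assertion on $\cM_g$. Finally, if closed sets $U_i$ of diameters $d_i$ cover $g^{-1}(I)$, then
$$\int_I\dd\tau\sum_i h(d_i)\,\one_{\{\tau\in g(U_i)\}}\leq2\sum_ih_2(d_i),$$
and Fatou's lemma gives $\cH^{h_2}(g^{-1}(I))>0$.
\end{proof}

\section{Hulls}\label{sec-hull}

\subsection{The decomposition of hulls}

Let $\P_r:=\N_0(\cdot\mid |x_0|>r)$. Under $\P_r$, the hull $H_r$ is the complement of the component of $\bm\setminus B_r(x_*)$ that contains $x_0$. Its perimeter $Z_r$ is the exit measure at level $W_*+r$, and we set $Y_r:=Z_r/r^2$. The exit local time gives a continuous parametrization $z_r:[0,Z_r]\to\partial H_r$.

We call the excursions of $\omega$ below level $W_*+r$ the {\it pieces} of $H_r$. A piece is rooted at a point $z_r(t)$, and $t$ is its {\it position}. Let $\cN_r$ be the point measure of pairs (position, piece), and let $\cG_r$ be the $\sigma$-field generated by $\omega$ truncated at level $W_*+r$. Note that $\cG_r$ increases as $r$ decreases. The following facts are contained in \cite[Theorem 8]{LG22} and its proof, and in the Appendix of that paper.
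\begin{description}
\item[\rm(H1)] Under $\P_r$, $Y_r$ has density $\sqrt{3/(2\pi y)}\,e^{-3y/2}$. Given $\cG_r$, the measure $\cN_r$ is the sum of a Poisson measure with intensity $\one_{[0,Z_r]}(t)\,\dd t\,\N_0(\cdot\cap\{W_*>-r\})$ and of an independent atom, with uniform position and law $\N_0(\cdot\mid W_*=-r)$. The pair $(Z_r,\cN_r)$ determines $H_r$ with its intrinsic metric, volume measure and boundary.
\item[\rm(H2)] The intrinsic metric of $\bm\setminus H_r$ extends continuously to a metric $D_r\geq D$ on the closure. This space, pointed at $x_0$, is $\cG_r$-measurable. Given $Z_r$, it is a free pointed Brownian disk of perimeter $Z_r$.
\end{description}
A random variable or an event is {\it $r$-internal} if it is a function of $(Z_r,\cN_r)$. It is then also $R$-internal for $R>r$.

For $r<R$, let $M(r,R)$ be the number of pieces of $H_R$ that go below height $r$. This variable is $\cG_r$-measurable and $R$-internal, and it can only increase when the interval $[r,R]$ shrinks. By \cite[Proposition 7]{LG22} and its proof, it is the maximal number of rays ending on $\partial H_R$ that are disjoint at heights in $[r,R]$. Note that a ray ending on $\partial H_R$ crosses $\partial H_r$ at time $r$ and stays outside $H_r$ afterwards.

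Let $\bP^r$ be the probability measure with density proportional to $Y_r^{1/2}e^{Y_r/2}$ with respect to $\P_r$. This density is in $L^{p}(\P_r)$ for $p<3$, and $Y_r$ is exponential with mean $1$ under $\bP^r$. The next lemma allows us to pass from one radius to a smaller one at the cost of a constant.

\begin{lemma}\label{step}
There is a dyadic number $L\geq128$ such that the following holds for $k\in\{1,2,3,4\}$ and every nonnegative $r$-internal variable $G$. If $r\leq R/L$, then
\begin{equation}\label{step1}
\E_R\big[\one_{\{M(r,R)\geq k\}}G\,\big|\,\cG_R\big]\leq C\,(r/R)^{k-1}e^{Y_R/3}\,\bE^r[G].
\end{equation}
If $s\leq R/L$, $r\leq s/L$ and $E\in\cG_s$, then
\begin{equation}\label{step2}
\bE^R\big[\one_E\one_{\{M(r,s)\geq k\}}G\big]\leq C\sqrt{\bP^R(E)}\;(r/s)^{k-1}\,\bE^r[G].
\end{equation}
\end{lemma}

\begin{proof}
Take $R=1$ and $r\leq1/2$, and condition on $\cG_1$. Then $J=M(r,1)-1$ is Poisson with parameter $\lambda=\frac32Y_1((1-r)^{-2}-1)\leq9rY_1$. Given $J$, we have $Y_r=\zeta_0+\zeta_1+\cdots+\zeta_J$ with independent terms, where $\zeta_0$ comes from the piece containing $x_*$. By the explicit formulas of \cite[Lemma 20]{LG22}, the density of $\zeta_0$ is at most $Cy^{1/2}e^{-3y/2}\leq Ce^{-y}$, and that of the other terms is at most $Cy^{-1/2}e^{-3y/2}$, uniformly in $r\leq1/2$. In particular $e^{\zeta_1}$ has mean at most an absolute constant $C_1$. The density of $Y_r$ on $\{J\geq k-1\}$ is therefore at most
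$$Ce^{-y}\sum_{j\geq k-1}\frac{(C_1\lambda)^j}{j!}\leq Ce^{-y}\lambda^{k-1}e^{C_1\lambda}\leq Ce^{-y}\,r^{k-1}e^{Y_1/3},$$
provided that $r\leq1/L$ and $L\geq36C_1$. By (H1), the conditional expectation of $G$ given $\cG_r$ is a function $\phi(Y_r)$ such that $\bE^r[G]=\int\phi(y)e^{-y}\dd y$. This proves \eqref{step1}.

Conditional laws given $\cG_s$ are the same under $\P_s$ and $\bP^R$, for $s\leq R$. So \eqref{step1} bounds the left side of \eqref{step2} by $C(r/s)^{k-1}\bE^R[\one_Ee^{Y_s/3}]\,\bE^r[G]$. It also gives $\bE^R[e^{2Y_s/3}]\leq C\,\bE^R[e^{Y_R/3}]\,\bE^s[e^{2Y_s/3}]\leq C$, and \eqref{step2} follows from the Cauchy--Schwarz inequality.
\end{proof}

We fix $L$ from now on, and we set $r_0:=L^{-3}$.

\subsection{Near ties}

For $\theta\in(0,1]$, let $\cC(\theta,r)$ be the event that $|x_0|>8r$ and there are a ray $\gamma$ ending on $\partial H_{8r}$ and a point $z\in\partial H_{r/2}$ with
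$$D_{r/2}(\gamma(4r),z)\leq\tfrac72r+\theta r\qquad\hbox{and}\qquad D_{r/2}(\gamma(4r),z)<3r+D_{r/2}(\gamma(r),z).$$
In words, some route from $\gamma(4r)$ to the hull $H_{r/2}$ is almost optimal, and it cannot be made to pass through $\gamma(r)$ at no cost. This event belongs to $\cG_{r/2}$. It is also $32r$-internal, since all relevant paths stay below height $9r$. We will use it as follows.

\begin{lemma}\label{use}
Suppose that $\cC(\theta,r)$ fails. Let $\gamma$ be a ray ending on $\partial H_{8r}$, and let $y$ satisfy $|y|\leq r/2$ and $D(\gamma(4r),y)\leq4r-|y|+\theta r$. If $z$ is the first point in $H_{r/2}$ of a geodesic from $\gamma(4r)$ to $y$, then
$$D(\gamma(4r),z)=3r+D(\gamma(r),z).$$
\end{lemma}

\begin{proof}
Since $D(z,y)\geq r/2-|y|$, we have $D_{r/2}(\gamma(4r),z)=D(\gamma(4r),z)\leq\frac72r+\theta r$. Hence this quantity is at least $3r+D_{r/2}(\gamma(r),z)\geq3r+D(\gamma(r),z)$. The reverse inequality is trivial.
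\end{proof}

\begin{proposition}\label{tie}
We have $\bP^{32r}(\cC(\theta,r))\leq C\theta^{1/14}$.
\end{proposition}

\begin{proof}
Take $r=1$. We first treat the ray $\gamma_0$ to $x_0$. Let $\cC'$ be the event that $|x_0|>1$ and some $z\in\partial H_{1/2}$ satisfies
$$D_{1/2}(x_0,z)\leq|x_0|-\tfrac12+\theta\qquad\hbox{and}\qquad D_{1/2}(x_0,z)<|x_0|-1+D_{1/2}(\gamma_0(1),z).$$
We use (H2) and the construction of the free pointed Brownian disk of perimeter $l$ from \cite{BM,LG19}, rooted at the boundary point with minimal label. The circle $\R/l\mathbb Z$ carries the labels $\sqrt3\,e_t$, where $e$ is a Brownian excursion of duration $l$, and labelled trees are grafted on it with Poisson intensity $2\,\dd t\,\N_{\sqrt3e_t}$. Distances to $x_0$ are given by labels, up to a constant. Following the first visits to successive lower labels in the contour gives a geodesic to $x_0$.

On each half of its duration, $e$ has density at most $2^{3/2}$ with respect to a three-dimensional Bessel process $X$ (after time reversal for the second half). So the probability that a boundary label outside the arc $[-\theta,\theta]$ is at most $\theta$ is bounded by
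$$C\,P\big(\inf_{t\geq\theta}X_t\leq\theta\big)\leq C\,E[\theta/X_\theta]\leq C\sqrt\theta.$$
The probability that a tree grafted on $[-\theta,\theta]$ reaches the label $-1/2$ is at most $24\theta$. If neither event occurs and $|x_0|>1$, the above geodesics from all points of $[-\theta,\theta]$ pass through the same point of label $-1/2$. The one started from $0$ is part of $\gamma_0$, so this point is $\gamma_0(1)$ and $\cC'$ fails. Hence $\N_0(\cC')\leq C\sqrt\theta$.

Now let $\gamma$ and $z$ realize $\cC(\theta,1)$. By (G1), $\gamma$ is the simple geodesic of a time $s$. Let $s'$ be the first time after $s$ with height $5$. The set $U=\bp([s,s'])$ has volume at least $\sigma\Xi^{-5}$. For a.e.\ $a\in U$, the unique ray to $a$ extends $\gamma|_{[0,5]}$. In particular $a\notin H_{1/2}$, so this hull does not change if $x_0$ is replaced by $a$. Since $D_{1/2}(a,z)\leq|a|-4+D_{1/2}(\gamma(4),z)$, the event $\cC'$ holds with $a$ in place of $x_0$. By re-rooting and \eqref{holder},
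$$\N_0(\cC(\theta,1))\leq\N_0(\Xi>t)+t^5\,\N_0(\cC')\leq C\theta^{1/7}\quad\hbox{for }t=\theta^{-1/14}.$$
The result follows, since the density of $\bP^{32}$ is in $L^2(\P_{32})$.
\end{proof}

\section{The first-moment estimate}\label{sec-first}

Fix $m\in\{2,3,4\}$. In this section $\ve$ is dyadic. For $\ve\leq R/128$, an {\it $(\ve,R)$-star} is a family of $m$ geodesics of length $R/2$, called arms, which start from the same point of $B_\ve(x_*)$, are otherwise disjoint, and end outside $H_{R/4}$. The event $\cA(\ve,R)$ that such a star exists is $R$-internal. Each arm $\eta$ satisfies $\big||\eta(t)|-t\big|\leq\ve$. By shortening the arms, we get $\cA(\ve,R)\subset\cA(\ve,r)$ for $128\ve\leq r\leq R$.

To pass from volumes to packing numbers, we introduce the weight
$$V_\ve:=\sup\big\{\ve^4/\Vol(B_\ve(y)):|y|\leq\ve\big\}.$$
Under $\P_1$ we have $\Xi>1$, and \eqref{Dzero} gives $\Vol(B_\ve(y))\geq\sigma(\ve/2\Xi)^5$ for all $y$. By \eqref{holder}, H\"older's inequality and scaling,
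\begin{equation}\label{weight}
\bE^r[V_\ve]\leq C\,r/\ve\qquad(\ve\leq r).
\end{equation}
Set $Q(\ve):=\bE^1[V_\ve\one_{\cA(\ve,1)}]$, so that $\bE^R[V_\ve\one_{\cA(\ve,R)}]=Q(\ve/R)$. Let $q(\ve)$ be the maximum of $u^{1-m}Q(u)$ over dyadic $u\in[\ve,1/128]$. It is finite by \eqref{weight}.

A geodesic $\eta$ is {\it radial} on an interval if $|\eta(t)|-t$ is constant on it. An $(\ve,1)$-star is {\it straight} if all its arms are radial on $[r_0,1/3]$.

\begin{lemma}\label{bend}
Let $K\geq4L^2$ be dyadic, with $K\ve\leq r_0$. Let $\cA^K(\ve)$ be the event that there is a straight $(\ve,1)$-star although $M(32K\ve,1/L)<m$. Then
$$\bE^1[V_\ve\one_{\cA^K(\ve)}]\leq C\,K^{-1/28}\,q(\ve)\,\ve^{m-1}.$$
\end{lemma}

\begin{proof}
On $\cA^K(\ve)$, choose a straight star. Let $r$ be the smallest dyadic number in $[K\ve,r_0]$ such that all arms are radial on $[3r,1/3]$. For each arm $\eta$, a ray to $\eta(3r)$ followed by $\eta|_{[3r,1/3]}$ is a ray $\gamma$ ending outside $H_{1/4}$. These rays are disjoint at heights at least $4r$. Thus $M(32r,1/L)\geq m$, which forces $r>K\ve$. So some arm $\eta$ is not radial on $[3r/2,1/3]$.

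We claim that $\cC(2\ve/r,r)$ holds. Otherwise we apply Lemma \ref{use} to $y=\eta(0)$ and to $\eta$ run backwards from $\gamma(4r)$. It gives a geodesic from $\gamma(4r)$ to $z$ that follows $\gamma$ down to $\gamma(r)$. Both $\gamma(4r)$ and $z$ are interior points of $\eta$, so this geodesic is part of $\eta$ by (G3). Then $\eta$ is radial on $[r+\ve,1/3]$, a contradiction.

We now apply \eqref{step2} twice. The first application goes from radius $1$ to radius $32r$, with $s=1/L$ and $k=m$. The second one goes from $32r$ to $32r/L^2$, with $s=32r/L$, $k=1$ and $E=\cC(2\ve/r,r)$. By Proposition \ref{tie}, the contribution of a given $r$ is at most
$$Cr^{m-1}\,\bE^{32r}\big[\one_{\cC(2\ve/r,r)}V_\ve\one_{\cA(\ve,32r/L^2)}\big]\leq Cr^{m-1}(\ve/r)^{1/28}\,Q\Big(\frac{L^2\ve}{32r}\Big)\leq C(\ve/r)^{1/28}q(\ve)\,\ve^{m-1}.$$
It remains to sum over dyadic $r>K\ve$.
\end{proof}

\begin{proposition}\label{first}
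We have $Q(\ve)\leq C\ve^{m-1}$ for all dyadic $\ve\leq1/128$.
\end{proposition}

\begin{proof}
Let $\cT_\ve$ be the event that some geodesic $\xi:[r_0/2,1/2]\to\bm\setminus H_{r_0/4}$ satisfies $\big||\xi(t)|-t\big|\leq\ve$ for all $t$, but is not radial on $[r_0,1/3]$. These events decrease with $\ve$. If they all occur, a sequence of such geodesics converges to a radial one, which contradicts (G2). Hence $\bP^1(\cT_\ve)\to0$. For small $\ve$ we have $\cT_\ve\in\cG_{r_0/4}$, because a path between the ends of $\xi$ that meets $H_{r_0/4}$ has length at least $1/2-2\ve$, and so is longer than $\xi$.

For small $\ve$, we have
$$\cA(\ve,1)\subset\cT_\ve\cup\cA^K(\ve)\cup\{M(32K\ve,1/L)\geq m\}.$$
By \eqref{step2} with $s=r_0/4$ and $r=s/L$, the first event contributes at most $C\sqrt{\bP^1(\cT_\ve)}\,Q(4L\ve/r_0)$ to $Q(\ve)$. By \eqref{step2} and \eqref{weight}, the third one contributes at most $CK^m\ve^{m-1}$. Together with Lemma \ref{bend}, this gives
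$$\ve^{1-m}Q(\ve)\leq CK^m+C\Big(K^{-1/28}+\sqrt{\bP^1(\cT_\ve)}\Big)\,q(\ve).$$
Fix $K$ so large that the coefficient of $q(\ve)$ is at most $1/2$ for all small $\ve$. It follows that $q$ is bounded.
\end{proof}

Let $S_{m,R}$ be the set of points $y$ with $D(y,x_0)>2LR$ that emit $m$ otherwise disjoint geodesics of length $R/2$, all ending in the component of $\bm\setminus B_{R/3}(y)$ that contains $x_0$. Define $S'_{m,R}$ in the same way with $x_*$ in place of $x_0$. For every $\delta>0$,
\begin{equation}\label{reduce}
\St_m^\delta\subset S_{m,R}\cup S'_{m,R}\quad\hbox{for all sufficiently small }R.
\end{equation}
Indeed, we may assume that $2\delta<|x_0|$, so that each $y$ is at distance more than $\delta$ from $x_0$ or from $x_*$. Since $\bm$ is homeomorphic to the sphere, uniform continuity shows that, for small $R$ and all $y$, any two points at distance at least $\delta$ from $y$ can be joined outside $B_R(y)$.

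\begin{corollary}\label{cover}
$\N_0$-a.e., \eqref{intro1} holds for every $\delta>0$. In particular, $\cH^{5-m}(\St_m^\delta)<\infty$.
\end{corollary}

\begin{proof}
If $y\in S_{m,1}$ and a point $x\in B_\ve(y)$ takes the place of $x_*$, then $|x_0|>L$, the event $\cA(\ve,1)$ holds, and $V_\ve\geq\ve^4/\Vol(B_\ve(y))$. We integrate in $x$ over disjoint balls $B_\ve(y)$. By \eqref{reroot}, \eqref{step1} and Proposition \ref{first},
\begin{equation}\label{pack}
\wt\N_0\big(N_\ve(S_{m,1})\big)\leq C\ve^{-4}\,\E_L[V_\ve\one_{\cA(\ve,1)}]\leq C\ve^{m-5}.
\end{equation}
By scaling and re-rooting, the same bound holds for $N_\ve(S_{m,R})+N_\ve(S'_{m,R})$, with a constant depending on $R$. We conclude by Fatou's lemma and \eqref{reduce}, taking $R$ dyadic.
\end{proof}

\section{The key estimate for two arms}\label{sec-key}

In this section $m=2$. We show that a straight star is very likely to lie in a small ball that contains unusually many stars.

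\subsection{Combs}\label{sec-comb}

Let $c_0\in(0,1/4)$ be given, and divide $(-1,1)$ into finitely many intervals $I$ of length at most $c_0/10$. Under $\N_0(\cdot\mid W_*=-1)$, write $u=D(x_0,\cdot)$, $v=D(x_*,\cdot)$ and $g=u-v$. Given $0<\beta\leq\rho\leq c_0/100$ and $A\geq1$, set $b=\beta/20$ and consider the following properties.
\begin{description}
\item[\rm(T1)] For each $I$, there is a point $y_I$ at distance more than $6\rho$ from the geodesic between $x_0$ and $x_*$, such that $g(y_I)\in I$ and $\cM_g(B_\beta(y_I))\geq1/A$.
\item[\rm(T2)] For each $I$ and each $\phi\in\{u,v\}$, there is a point common to all geodesics $\xi$ of length $\rho$ such that $\xi(0)\in B_\beta(y_I)$ and $\phi(\xi(\rho))\leq\phi(\xi(0))-\rho+\beta$.
\item[\rm(T3)] The sphere has diameter at most $A$. In the slice, the parts of the two sides with height in $[b/2,1-b/2]$ are at $\wt D$-distance at least $1/A$.
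\end{description}
Almost surely these hold for some rational $\rho,\beta,A$. Indeed, by Lemma \ref{voronoi} and (G1), we can choose $y_I\in g^{-1}(I\setminus g(\Delta))$ outside the geodesic and outside the cut loci of $x_0$ and $x_*$. Then $g$ is not constant on any ball around $y_I$, so $\cM_g$ is positive on these balls. Fix $\rho$ small. As $\beta\to0$, the geodesics in (T2) converge to the initial part of the unique geodesic from $y_I$ to $x_0$, or to $x_*$. So (T2) holds for small $\beta$ by (G2). Finally, (T1) and (T3) hold for large $A$.

We fix $\rho,\beta,A$ such that (T1)--(T3) hold with positive probability, and we set $\alpha=b/100$. A {\it tooth} is a labelled tree obtained from one with these properties by shifting the labels and scaling them by a factor $\mu\in[1-3\alpha,1]$, with the usual snake scaling. A {\it $k$-comb} is a trajectory started from $0$ for which there is a time $s$ with the following properties:
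\begin{description}
\item[$\bullet$] the labels on the ancestral line of $s$, which we call the {\it handle}, lie in $[-\alpha,\alpha]$;
\item[$\bullet$] exactly $k$ of the subtrees branching off the handle go below $-2\alpha$; they are explored after time $s$, they are teeth, and their minimal labels lie in $[-1+\alpha,-1+2\alpha]$.
\end{description}

\begin{lemma}\label{cost}
The set $\cK_k$ of $k$-combs satisfies $\N_0(\cK_k)\geq e^{-Ck}$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Use the spinal decomposition with a line of length in $[k,k+1]$. Its labels stay in $[-\alpha,\alpha]$ with probability at least $e^{-Ck}$. Given such labels, subtrees going below $-2\alpha$ arrive at rate at most $C$, and suitable teeth of duration at most $C$ arrive at rate at least $c$. Hence, independently for each unit segment of the line, the following has probability at least $c$: exactly one subtree goes below $-2\alpha$, it is a suitable tooth on the correct side, and the subtrees have total duration at most $C$. On the last, incomplete, segment we require instead that no subtree goes below $-2\alpha$. We get $\N_0(\sigma\one_{\cK_k}\one_{\{\sigma\leq C(k+1)\}})\geq e^{-Ck}$, which implies the lemma.
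\end{proof}

Suppose that a piece of $H_1$ is a $k$-comb, rooted at $o\in\partial H_1$. Let $P_1,\ldots,P_k$ be the slices of its teeth, in contour order. By \eqref{Dzero}, applied on the side without teeth, the handle lies within distance $5\alpha$ of $o$. So the tops of all teeth are within $5\alpha$ of $o$, and their bottoms are within $2\alpha$ of $x_*$. The next lemma, proved in the Appendix, says that crossing many teeth is too expensive for a geodesic.

\begin{lemma}\label{cross}
Let $j_0=\lceil8A\rceil$ and $j_0<i\leq k-j_0$. Every geodesic from a point on a side of $P_i$ to a point outside $H_1$ meets $B_b(o)\cup B_b(x_*)$.
\end{lemma}

\begin{proposition}\label{comb}
In the preceding situation, let $k\geq4j_0$, and let $w_1,w_2\notin H_1$ be such that $f=f_{w_1,w_2}$ satisfies $|f(o)-f(x_*)|\geq c_0$. Then
$$\cM\big(\Sigma_{w_1,w_2}\cap B_{A+1}(x_*)\big)\geq k/(4A).$$
\end{proposition}

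\begin{proof}
Fix $i$ as in Lemma \ref{cross}, and let $\mu$ be the scaling factor of this tooth. On $P_i$, let $u$ and $v$ be the distances to the top and to the bottom in the sphere coded by the tooth, and let $g=u-v$. We claim that, for $d_l=D(w_l,\cdot)$ and $l\in\{1,2\}$,
\begin{equation}\label{ports}
\big|d_l-\min\big(d_l(o)+u,\ d_l(x_*)+v\big)\big|\leq3b\quad\hbox{on }P_i.
\end{equation}
In the sphere of the tooth, follow a geodesic to the top or to the bottom until it reaches the cut, and then follow a side. This shows that $D(o,\cdot)\leq u+5\alpha$ and $D(x_*,\cdot)\leq v+2\alpha$, which gives the upper bound on $d_l$. For $z$ on a side, Lemma \ref{cross} gives
$$d_l(z)\geq\min\big(d_l(o)+D(o,z),\ d_l(x_*)+|z|\big)-2b,$$
where $D(o,z)\geq1-|z|\geq u(z)-\alpha$ and $|z|\geq v(z)$. From any other point of $P_i$, follow a geodesic to $w_l$ until it hits a side. Along it, $d_l$ decreases at unit speed, whereas $u$ and $v$ decrease at most at unit speed by (S). This proves \eqref{ports}.

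The numbers $\tau_l=d_l(x_*)-d_l(o)$ lie in $[-1,1]$, and by symmetry we may assume that $\tau_1\geq\tau_2+c_0$. Let $I$ be the interval containing $(\tau_1+\tau_2)/2$, and let $y\in P_i$ correspond to $y_I$. By (S), $B_{2\mu\rho}(y)$ is the same in $\bm$ and in the sphere of the tooth. On this ball we have $\tau_2<g<\tau_1$, since $c_0/10+3\alpha+4\rho<c_0/2$. By \eqref{ports}, $d_1-u$ and $d_2-v$ therefore oscillate by at most $6b\leq\mu\beta$ on it.

Let $y'\in B_{\mu\beta}(y)$. Property (T2), with $\phi=u$, now applies to the initial part of a geodesic from $y'$ to $w_1$, and also to that of a geodesic from $y'$ to the top in the sphere of the tooth. Both pass through a point $p$ that does not depend on $y'$, so $d_1(y')-u(y')=d_1(p)-u(p)$. Similarly, $d_2-v$ is constant on $B_{\mu\beta}(y)$. Thus $f-g$ is constant on this ball, and \eqref{content} and (T1) give
$$\cM\big(\Sigma_{w_1,w_2}\cap B_{\mu\beta}(y)\big)\geq\mu^3/A\geq1/(2A).$$
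We obtain at least $k/2$ disjoint closed balls of this kind, all contained in $B_{A+1}(x_*)$.
\end{proof}

\subsection{Separation of rays}

We now look for places where the assumption of Proposition \ref{comb} holds. We argue under $\bP^1$, and call a ray {\it long} if it ends on $\partial H_{1/L}$. For $s\leq L^{-2}$, set $\Psi_s:=\{M(s,1/L)\geq2\}$, so that $\bP^1(\Psi_s)\leq Cs$ by \eqref{step2}. Given $c_0,c_1\in(0,1/4)$, a dyadic scale $r\leq r_0/8$ is {\it good} if
\begin{description}
\item[\rm(a)] $D(\gamma'(r_0),\gamma(r))\geq r_0-r+2c_0r$ for any two long rays $\gamma,\gamma'$ with $\gamma(r)\neq\gamma'(r)$;
\item[\rm(b)] $Z_r\geq c_1r^2$, and $D_r(z_r(t),z_r(t'))\leq c_0r/2$ whenever $|t-t'|\leq c_1r^2$.
\end{description}
Condition (b) is $\cG_r$-measurable. Condition (a) is $\cG_{r/2}$-measurable, since a path from $\gamma'(r_0)$ to $\gamma(r)$ that meets $H_{r/2}$ has length at least $r_0$.

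\begin{lemma}\label{window}
We can choose $c_0$ and $c_1$ so that, for dyadic $\bar r\leq r_0/8$, integers $l\geq1$ and $s\leq2^{-l}\bar r/L^2$,
$$\bP^1\big(\Psi_s\cap\{\hbox{no scale in }[2^{-l}\bar r,\bar r]\hbox{ is good}\}\big)\leq C\,s\,2^{-l/56}.$$
\end{lemma}

\begin{proof}
For dyadic $R>r$, set $E(r,R):=\cC(2c_0r/R,R)$. Let $E(r,r)$ be the event that (b) fails, or that there are rays $\gamma,\gamma'$ ending on $\partial H_{16r}$ with $\gamma(r)\neq\gamma'(r)$ and $D(\gamma'(8r),\gamma(r))<7r+2c_0r$. For $R\geq r$, the event $E(r,R)$ belongs to $\cG_{R/2}$ and is $32R$-internal.

If $r$ is not good, then $E(r,R)$ holds for some dyadic $R\in[r,r_0]$. To see this, suppose that (a) fails for $\gamma,\gamma'$ and that no $E(r,R)$ with $R>r$ holds. The function $\varphi(t)=D(\gamma'(t),\gamma(r))-(t-r)$ is nonincreasing, and $\varphi(r_0)<2c_0r$. If $2r\leq R\leq r_0/4$ and $\varphi(4R)<2c_0r$, Lemma \ref{use} gives $\varphi(R)=\varphi(4R)$. By descending induction $\varphi(8r)<2c_0r$, so $E(r,r)$ holds.

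Rays ending on $\partial H_{16r}$ pass through finitely many points at heights $r$ and $8r$, by (G1) and the uniform continuity of labels. By (G1) again, $\gamma(r)\neq\gamma'(r)$ implies $D(\gamma'(8r),\gamma(r))>7r$. Given $\lambda>0$, these remarks, the continuity of $z_r$ for $D_r$, Proposition \ref{tie} and scaling allow us to choose $c_0$, and then $c_1$, so that
$$\bP^{32R}(E(r,R))\leq\lambda^2(r/R)^{1/14}\quad\hbox{for all dyadic }R\geq r.$$

On the event of the lemma, let $r_1=2^{-l}\bar r$. Inductively choose $R_j\in[r_j,r_0]$ such that $E(r_j,R_j)$ holds, and set $r_{j+1}=L^2R_j$. Stop at the first index $J$ with $r_{J+1}>\bar r$. Then $\prod_{j\leq J}(r_j/R_j)\leq L^{2J}2^{-l}$. For a fixed sequence $(R_j)$, apply \eqref{step2} with $k=2$ along the successive radii $1,32R_J,\ldots,32R_1,s$. All the required conditions on $M$ follow from $\Psi_s$, and the ratios of radii telescope. The probability of $\Psi_s\cap\bigcap_jE(r_j,R_j)$ is thus at most
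$$Cs\prod_{j=1}^JC\lambda\,(r_j/R_j)^{1/28}\leq Cs\,2^{-l/56}\prod_{j=1}^JC\lambda\,(r_j/R_j)^{1/56},$$
with constants that do not depend on $\lambda$. If $\lambda$ is small enough, the sum of the last product over $J$ and over the dyadic ratios $R_j/r_j\geq1$ is finite.
\end{proof}

We fix such $c_0$ and $c_1$, and use this value of $c_0$ in Section \ref{sec-comb}.

\subsection{Inserting a comb}

We need a monotonicity property, whose proof is in the Appendix.

\begin{lemma}\label{mono}
Adding to $H_r$ a piece that stays at positive height does not decrease the distance between any two existing points.
\end{lemma}

Let $n$ be a large integer and $k=\lfloor\kappa\log n\rfloor$. By Lemma \ref{cost}, we can fix $\kappa>0$ so that
$$p_n:=1-\exp(-c_1\N_0(\cK_k))\geq n^{-1/4}$$
for large $n$. We consider the scales $r=2^{-j}$ with $n/4\leq j\leq n/2$. Let $t_r$ be the smallest position such that $z_r(t_r)$ lies on a long ray. It is $\cG_r$-measurable. A {\it comb of $H_r$} is a piece obtained from a $k$-comb by scaling labels by $r$. The scale $r$ is {\it rich} if it is good and $H_r$ has a comb with position within $c_1r^2$ of $t_r$. This event is $1$-internal and belongs to $\cG_{\alpha r/2}$.

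\begin{lemma}\label{rich}
For large $n$ and $s\leq2^{-2n/3}$, we have $\bP^1(\Psi_s\cap\{\hbox{no scale is rich}\})\leq C\,s\,n^{-1/4}$.
\end{lemma}

\begin{proof}
Condition on $\cG_r$ and on the atoms of $\cN_r$ that are not combs. This determines (b), $t_r$ and the pairs of points appearing in (a). It also determines $\Psi_s$, since combs stay above height $s$. The combs form a Poisson measure by (H1). Under (b), one of them has position within $c_1r^2$ of $t_r$ with probability at least $p_n$. This event is increasing, and so is (a) by Lemma \ref{mono}. The Harris inequality \cite[Theorem 20.4]{LP} gives
\begin{equation}\label{harris}
\bP^1(\Psi_s,\ r\hbox{ is rich}\mid\cG_r)\geq p_n\,\bP^1(\Psi_s,\ r\hbox{ is good}\mid\cG_r).
\end{equation}
Split the scales into a bounded number of classes, in each of which consecutive scales have ratio at most $\alpha/2$. The event that no scale larger than $r$ in its class is rich belongs to $\cG_r$. Integrate \eqref{harris} over this event and sum over $r$. Each class has at most one largest rich scale, so
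$$p_n\,\bE^1\big[\#\{\hbox{good scales}\}\,\one_{\Psi_s\cap\{\text{no scale is rich}\}}\big]\leq C\,\bP^1(\Psi_s)\leq Cs.$$
By Lemma \ref{window} with $l=\lceil\sqrt n\,\rceil$, the part of $\Psi_s$ with fewer than $\sqrt n/5$ good scales has probability at most $Cs\sqrt n\,2^{-\sqrt n/56}$. The lemma follows.
\end{proof}

Suppose that $\Psi_s$ holds and $r$ is rich. Let $\gamma$ be a long ray through $z_r(t_r)$, let $\gamma'$ be a long ray with $\gamma'(r)\neq\gamma(r)$, and set $f=f_{\gamma(r_0),\gamma'(r_0)}$. Then $f(x_*)=0$, and $f(\gamma(r))\leq-2c_0r$ by (a). By (b), $f\leq-c_0r$ at the root of the comb. Proposition \ref{comb}, scaling and \eqref{sigma} give, for large $n$,
$$\cM\big(\St_2^{r_0/2}\cap B_{(A+1)r}(x_*)\big)\geq kr^3/(4A)\geq c_2\,h_2((A+1)r),$$
with a constant $c_2>0$. We call a ball $B_R(x)$ {\it heavy} if $\cM(\St_2^{r_0/2}\cap B_R(x))\geq c_2h_2(R)$.

\begin{proposition}\label{key}
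Let $\ve=2^{-n}$. Let $\cB_n$ be the event that there is a straight $(\ve,1)$-star with two arms, but no ball $B_R(x_*)$ with $\ve\leq R\leq2^{-n/5}$ is heavy. For large $n$,
$$\E_L[V_\ve\one_{\cB_n}]\leq C\,\ve\,n^{-1/896}.$$
\end{proposition}

\begin{proof}
Take $K$ dyadic with $n^{1/32}\leq K<2n^{1/32}$, and set $s=32K\ve$. Let $E=\Psi_s\cap\{\hbox{no scale is rich}\}$, which belongs to $\cG_s$. We have just seen that $\cB_n\subset\cA^K(\ve)\cup E$. Both events on the right are $1$-internal, so \eqref{step1} allows us to replace $\E_L$ by $\bE^1$. The first event contributes at most $CK^{-1/28}\ve$, by Lemma \ref{bend} and Proposition \ref{first}. For the second one, \eqref{step1} and \eqref{weight} give $\bE^1[V_\ve\mid\cG_s]\leq CKe^{Y_s/3}$. Therefore, by Lemma \ref{rich} and \eqref{step2},
$$\bE^1[V_\ve\one_E]\leq CK\,\bP^1(E)^{1/2}\,\bE^1[\one_{\Psi_s}e^{2Y_s/3}]^{1/2}\leq CKs\,n^{-1/8}\leq C\ve\,n^{-1/16}.$$
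Adding the two bounds completes the proof.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{four}}\label{sec-proof}

\subsection{The upper bounds}

For $m=3$ and $m=4$, these are given by Corollary \ref{cover}. For $m=2$, by \eqref{reduce}, scaling and re-rooting, it suffices to prove that $\cH^{h_2}(S)<\infty$, where $S=S_{2,1}$.

Let $T_\delta$ be the union of the heavy balls of radius at most $\delta$, and let $T=\bigcap_{\delta>0}T_\delta$. By the Vitali covering lemma, $T_\delta$ is covered by balls $B_{5R_i}(y_i)$, where the balls $B_{R_i}(y_i)$ are heavy and disjoint and $R_i\leq\delta$. Superadditivity gives $c_2\sum h_2(R_i)\leq\cM(\St_2^{r_0/2})$, which is finite by Corollary \ref{cover}. Hence $\cH^{h_2}(T)<\infty$.

Let $S^{(j)}$ be the set of $y\in S$ whose two arms can be chosen to be radial on $[r_0,1/3]$ with respect to every center $x\in B_{1/j}(y)$. Fix $j$ and $\delta$, and let $n$ be large. If $y\in S^{(j)}\setminus T_\delta$, then $\cB_n$ holds whenever $x_*$ is replaced by a point of $B_{2^{-n}}(y)$. As in \eqref{pack}, Proposition \ref{key} yields
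$$h_2(2^{-n})\,\wt\N_0\big(N_{2^{-n}}(S^{(j)}\setminus T_\delta)\big)\leq C\,n^{-1/896}\log n.$$
By Fatou's lemma, $\cH^{h_2}(S^{(j)}\setminus T_\delta)=0$. So $\bigcup_jS^{(j)}\setminus T$ is $\cH^{h_2}$-null.

It remains to consider a point $y\in S$ that belongs to no $S^{(j)}$. Let $\eta$ be one of its arms. If the geodesic from $y$ to $\eta(2/5)$ is unique, then compactness and (G2) show that geodesics from points near $y$ to $\eta(2/5)$ contain $\eta([r_0,1/3])$. So uniqueness must fail for one of the arms, which we now call $\eta$. The number of geodesics from $y$ to $\eta(t)$ is nondecreasing in $t$, and bounded by (G4). It is thus constant on a nontrivial interval $[t_1,t_2]\subset[2/5,1/2]$, and then every geodesic from $y$ to $\eta(t_2)$ passes through $\eta(t_1)$.

Let $(a_i)$ be independent uniform points of $\bm$. If $a_i$ is close enough to $\eta(t_2)$, a geodesic from $y$ to $a_i$ passes through $\eta(t_1)$, again by compactness and (G2). Since there are two geodesics from $y$ to $\eta(t_1)$, the point $y$ is in the cut locus of $a_i$. These countably many cut loci have dimension $2$ by (G1), so they are $\cH^{h_2}$-null. We conclude that $\cH^{h_2}(S)\leq\cH^{h_2}(T)<\infty$.

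\subsection{The lower bounds for two and three arms}

By Lemma \ref{zeroone}, it suffices to show that $\cH^{h_m}(\St_m)>0$. For $m=2$, we have $\Sigma_{x_0,x_*}\subset\St_2$ by \eqref{sigma}, and this set has positive $\cH^{h_2}$-measure by Lemma \ref{voronoi}.

For $m=3$, we follow the idea of \cite{BGH}. If $x$ and $x'$ have unique rays, which separate at height $t$, then $D(x,x')\leq|x|+|x'|-2t$. If equality always held, $D$ would be a tree metric on a dense set, and $\bm$ would be an $\R$-tree. So the inequality is strict for some pair $x_2,x_3$. Set $x_1=x_*$, define $s_1,s_2,s_3\geq0$ by $s_i+s_j=D(x_i,x_j)$, and let $\phi_i=D(x_i,\cdot)-s_i$.

No point satisfies $\phi_i\leq0$ for all $i$. Indeed, since $\phi_i+\phi_j\geq0$, such a point would lie on both rays, at height $s_1>t$. Applying this to $x_i$ shows that $s_i>0$. It also shows that the third function is positive at the point of a geodesic from $x_i$ to $x_j$ where $\phi_i=\phi_j=0$. Hence, for all $\tau$ near $0$ in $\R^3$, the closed cells
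$$U_i=\big\{\phi_i+\tau_i=\min_j(\phi_j+\tau_j)\big\}$$
intersect pairwise. They cover $\bm$, and $U_i$ is connected because it contains the geodesics from its points to $x_i$. The sphere is unicoherent, so $(U_1\cup U_2)\cap U_3$ is connected, and the three cells have a common point.

The image of the Lipschitz map $(f_{x_1,x_2},f_{x_1,x_3})$ thus contains a nonempty open subset of $\R^2$. By \eqref{sigma}, all points mapped outside a certain countable union of lines belong to $\St_3$. Therefore $\cH^2(\St_3)>0$, and Theorem \ref{main} is proved.

\subsection{The lower bound for four arms}

We refine the second moment argument of \cite{LG22}. Let $F_{\ve,r}(x)$ be the indicator of the event that $D(x,x_0)>r$ and that $M(\ve,r)\geq4$ when $x$ takes the place of $x_*$. In \cite[Sections 4.3 and 6]{LG22}, where the roles of $x_*$ and $x_0$ are exchanged, Le Gall constructs measures $\nu_\ve\leq\ve^{-3}F_{\ve,1}\Vol$ on $B_2(x_0)$ such that
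\begin{equation}\label{LGmom}
\wt\N_0\big(\nu_\ve(\bm)\big)\geq c,\qquad\wt\N_0\Big(\iint D(x,y)^{-1/2}\nu_\ve(\dd x)\nu_\ve(\dd y)\Big)\leq C.
\end{equation}
Moreover, any limit as $\ve\to0$ of points in their supports belongs to $\St_4$. We use two further estimates from that paper. First, if
$$G_{\ve,r}:=F_{\ve,r}(x_*)\int\Vol(\dd y)\,\one_{\{r/16\leq|y|\leq r/8\}}F_{\ve,r}(y),$$
then \cite[Lemma 15]{LG22} with $k=6$, re-rooting and scaling give $\N_0(G_{\ve,r})\leq Cr^2(\ve/r)^6$ for $\ve<r/128$. Secondly, \cite[Lemmas 16 and 21]{LG22} and (H1) give, for $R\leq1/2$,
\begin{equation}\label{dens}
\P_1\big(M(R,1)\geq4,\ Y_R\in\dd y\big)\leq CR^3y^2e^{-3y/2}\,\dd y\leq CR^3y^{5/2}\,\P_R(Y_R\in\dd y).
\end{equation}

Consider the radii $R=2^{-j}\in[4L\ve,1/L]$, and set $\Lambda_j=\Lambda+3\log j$. Two applications of \eqref{step1} give
$$\P_1\big(M(\ve,1)\geq4,\ Y_R>\Lambda_j\big)\leq C\ve^3\,\bE^R[\one_{\{Y_R>\Lambda_j\}}e^{Y_R/3}]\leq C\ve^3e^{-2\Lambda/3}j^{-2}.$$
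Perimeters are functions of the pointed metric measure space \cite[Section 3.2]{LG22}, so $Y_R$ makes sense for $\Vol$-a.e.\ center $x$. Let $\nu'_\ve$ be the restriction of $\nu_\ve$ to the centers for which $Y_{2^{-j}}\leq\Lambda_j$ at all these radii. By \eqref{reroot}, if $\Lambda$ is large, $\nu'_\ve$ still satisfies \eqref{LGmom}.

The variable $G_{\ve,R/2}$ is $R$-internal, and $\E_R[G_{\ve,R/2}]\leq CR^4(\ve/R)^6$. By \eqref{reroot}, (H1) and \eqref{dens},
\begin{align*}
\wt\N_0\Big(\iint\one_{\{R/32\leq D(x,y)\leq R/16\}}\nu'_\ve(\dd x)\nu'_\ve(\dd y)\Big)
&\leq C\ve^{-6}\,\E_1\big[\one_{\{M(R,1)\geq4,\,Y_R\leq\Lambda_j\}}G_{\ve,R/2}\big]\\
&\leq C\ve^{-6}R^3\Lambda_j^{5/2}\,\E_R[G_{\ve,R/2}]\ \leq\ C\Lambda_j^{5/2}R.
\end{align*}
Let $h(r)=r(\log(1/r))^\chi$. Since $\sum_j\Lambda_j^{5/2}j^{-\chi}<\infty$, the quantities
$$I_\ve:=\iint\one_{\{L\ve<D(x,y)<1/(16L)\}}\,\frac{\nu'_\ve(\dd x)\nu'_\ve(\dd y)}{h(D(x,y))}$$
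have bounded integrals under $\wt\N_0$.

The measures $\nu'_\ve$ vanish unless $\bm$ has diameter at least $1$, and this event has finite $\wt\N_0$-measure. By \eqref{LGmom} and the Cauchy--Schwarz and Markov inequalities, the following event has measure bounded below as $\ve\to0$: the mass of $\nu'_\ve$ lies in $[c,C]$, and both $I_\ve$ and the energy of $\nu'_\ve$ appearing in \eqref{LGmom} are at most $C$. On a set of positive measure, it occurs for infinitely many dyadic $\ve$. A weak limit along these values is a nonzero measure without atoms, supported on $\St_4$, for which $1/h(D(x,y))$ is integrable near the diagonal. Frostman's criterion gives $\cH^h(\St_4)>0$ on that set, and Lemma \ref{zeroone} completes the proof of Theorem \ref{four}.

\section*{Appendix}

\subsection*{Proof of Lemma \ref{cross}}

Let $[s_l,t_l]$ be the time interval of the tooth $P_l$. For $1\leq j\leq j_0$, set
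$$F_j=\bp([t_{i-j},s_{i+j}]),\qquad F'_j=\bp([s_{i-j},t_{i+j}])=F_j\cup P_{i-j}\cup P_{i+j}.$$
Then $P_i\subset F_1\subset F'_1\subset F_2\subset\cdots\subset H_1$. Let $\Omega$ be the complement of $B_b(o)\cup B_b(x_*)$. Points of $\Omega$ are off the handle and have height greater than $2\alpha$. By (I), if a point of $\Omega$ is coded by a time inside and a time outside one of the above intervals, then its height is the minimum over an arc joining the two times. This arc contains neither the time of $x_*$ nor the bottom of a tooth. Inside $\Omega$, we therefore have:
\begin{description}
\item[$\bullet$] $P_{i-j}$ and $P_{i+j}$ are disjoint;
\item[$\bullet$] $F_j$ meets $P_{i-j}$ only on its second side, and $P_{i+j}$ only on its first side;
\item[$\bullet$] the boundary of $F'_j$ lies in the first side of $P_{i-j}$ and the second side of $P_{i+j}$.
\end{description}

Suppose that a geodesic $\xi$ as in the lemma stays in $\Omega$. Let $T'_j$ be its first exit time from $F'_j$, and let $T_j$ be the last time in $[0,T'_j]$ at which it is in $F_j$. Then $T'_{j-1}\leq T_j$. During $[T_j,T'_j]$, the geodesic stays in one of the teeth $P_{i-j}$ and $P_{i+j}$, and goes from one side to the other. A subpath joins the two sides and avoids them in between. Its ends are at distance more than $b-5\alpha\geq b/2$ from the top and from the bottom. By (S) and (T3), its length is at least $1/(2A)$. Hence $T'_{j_0}\geq j_0/(2A)\geq4$. But $\xi(0)$ and $\xi(T'_{j_0})$ lie on sides of teeth, so they have height at most $1+\alpha$ and are at distance less than $3$. This is a contradiction. \qed

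\subsection*{Proof of Lemma \ref{mono}}

Suppose that the piece is inserted at time $t$ of the old trajectory, and let $\gamma$ be the simple geodesic of $t$ in the old sphere $\bm$. We define a map $\pi$ from the times of the new trajectory to $\bm$. An old time is sent to the point that it coded. A time of the new piece with height $a$ is sent to $\gamma(a\wedge r)$. The pseudo-metric $D(\pi(s),\pi(s'))$ vanishes when $s$ and $s'$ code the same vertex of the new tree.

This pseudo-metric also satisfies \eqref{Dzero} for the new labels. This is clear when both times belong to the new piece. Otherwise, let $a$ be the minimal height on the new arc $[s,s']$. Associate with an old time its simple geodesic in $\bm$, and with a new time the ray $\gamma$. Heights on the corresponding old arc are at least $a$, so the rays associated with $s$ and $s'$ agree at height $a$. The points $\pi(s)$ and $\pi(s')$ lie on these rays, at heights between $a$ and those of $s$ and $s'$ respectively, which gives \eqref{Dzero}. The new distance is the largest pseudo-metric with these two properties, so it is at least $D(\pi(s),\pi(s'))$. \qed

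\end{document}
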